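# Non-vanishing modulo p of GL(2) L-values in all deep layers of a Coates–Wiles tower

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwon proved a mod $p$ non-vanishing theorem for weight two Bianchi forms twisted by characters of conductor $\mathfrak l^n$. It requires the level to be a power of $\mathfrak l$, the residual prime to lie in a set of positive density, and $n$ to lie in an arithmetic progression. We prove non-vanishing for every level, every prime $p\nmid \ell(\ell-1)h_F$, and every sufficiently large $n$. We also show that the residual $L$-values generate the residual Hecke field. The proofs work over $\mathbb Q$ as well. For several towers they give the full analogue of Washington's theorem.

## 1. Introduction

### 1.1 Setting

Let $F$ be an imaginary quadratic field or $\mathbb Q$, with ring of integers $\mathcal O$ and class number $h_F$. Put $w=\#\mathcal O^\times$. Let $\mathfrak l$ be a prime of $F$ above $\ell$, let $C_n$ be the narrow ray class group modulo $\mathfrak l^n$, and put $C=\varprojlim C_n$. All characters of $C$ are taken to have finite order.

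Let $f$ be a normalized cuspidal Hecke eigenform on $\mathrm{GL}_2/F$ of parallel weight two, with any level $\mathfrak N$ and any nebentypus. If $F=\mathbb Q$, fix a sign $\pm$ and use the $\pm$-part of the Eichler–Shimura class of $f$.

By Shimura [Sh] and Hida [H, §8], there are a number field $E$ and a period $\Omega_f$ such that the values of this class on $H_1(Y_1(\mathfrak N),\mathbb Z)$ generate the $\mathcal O_E$-module $\mathcal O_E\Omega_f$. We take $E$ to contain the Hecke eigenvalues $a_f(\mathfrak q)$ and the values of the nebentypus. Put
$$\mathcal L_f(\chi)=c_F\,\frac{G(\chi)\,L(1,f\otimes\chi)}{\Omega_f}.$$
Here $G(\chi)$ is the Gauss sum of [K2, §2.6], $c_F=|D_F|/16\pi^2$ for imaginary quadratic $F$ of discriminant $D_F$, and $c_{\mathbb Q}=1$. If $F=\mathbb Q$ and $\chi$ does not have the chosen parity, we set $\mathcal L_f(\chi)=0$.

The value called $L_f(\chi)$ in [K2] is $w\mathcal L_f(\chi)$. For $\chi$ of large conductor, $\mathcal L_f(\chi)$ is an algebraic integer (Lemma 5).

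Suppose that $F_{\mathfrak l}=\mathbb Q_\ell$. Let $\Delta$ be the finite torsion subgroup of $C$, and fix a splitting
$$C=C'\times\Delta,\qquad C'\cong\mathbb Z_\ell .$$
We regard $\widehat\Delta$ as the group of characters trivial on $C'$. Every prime factor of $w\#\Delta$ divides $\ell(\ell-1)h_F$.

### 1.2 Earlier results

Washington [W] proved mod $p$ non-vanishing of Dirichlet $L$-values for all but finitely many twists of $\ell$-power conductor and the appropriate parity. Lamplugh [La] proved an analogue for CM elliptic curves. For general forms on $\mathrm{GL}_2$, eventual non-vanishing of the complex values is known in great generality (see [X]), but much less is known modulo $p$.

Ash–Stevens [AS] and Namikawa [N] obtained infinitely many twists that are nonzero modulo $p$; see also [K1]. Over $\mathbb Q$, Kim and Sun [KS] obtained a positive proportion of twists of $\ell$-power conductor, and a result on residual Hecke fields. (I rely on the accounts of their preprint in [K2] and [LS].) The best result I know for Coates–Wiles towers is the following.

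**Theorem (Kwon [K2]).** *Let $F$ be imaginary quadratic, let $\ell>3$ split in $F$ with $\ell\nmid h_F$, and let $\mathfrak N=\mathfrak l^e$ with $e>0$. There are a positive-density set $\mathcal P$ of primes of a number field and an arithmetic progression $\mathfrak V$ with the following property. Suppose $\mathfrak P$ lies over $\mathcal P$, $n\in\mathfrak V$, and $\phi$ has $\ell$-power order and conductor $\mathfrak l^n$. Then $L_f(\phi^\varepsilon\psi)\not\equiv0\pmod{\mathfrak P}$ for some $\psi\in\widehat\Delta$ and one of the Galois conjugates $\phi^\varepsilon$, $\varepsilon\in\mathcal O^\times$.*

The set $\mathcal P$ excludes the Eisenstein primes of $f$ and the divisors of certain unspecified Fitting ideals.

### 1.3 New results

Let $\mathfrak P$ be a prime of $\overline{\mathbb Z}$ above $p\ne\ell$. Put $\mathfrak p=\mathfrak P\cap\mathcal O_E$ and
$$r(\mathfrak P)=\operatorname{ord}_\ell\big(N\mathfrak p^{\,2(\ell-1)}-1\big).$$

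**Theorem A.** *Suppose $F_{\mathfrak l}=\mathbb Q_\ell$. For every $r\geq1$ there is $n_0=n_0(F,\mathfrak l,\mathfrak N,r)$ with the following property. For every $\mathfrak P\nmid\ell$ with $r(\mathfrak P)\le r$, and every character $\phi$ of conductor $\mathfrak l^n$ with $n\ge n_0$,*
$$\min_{\psi\in\widehat\Delta}\ \operatorname{ord}_{\mathfrak P}\mathcal L_f(\phi\psi)\ \le\ \operatorname{ord}_{\mathfrak P}(w\#\Delta).$$
*In particular, if $p\nmid\ell(\ell-1)h_F$, then for all but finitely many $\phi$ there is $\psi\in\widehat\Delta$ with $\mathcal L_f(\phi\psi)\not\equiv0\pmod{\mathfrak P}$.*

Since $r(\mathfrak P)$ is bounded over Kwon's set $\mathcal P$, this contains his theorem, including its uniformity in $\mathfrak P$.

| | [K2] | Theorem A |
|---|---|---|
| Level | $\mathfrak l^e$ | arbitrary |
| Residual primes | positive density, depending on $f$ | all $p\nmid\ell(\ell-1)h_F$, Eisenstein or not; a valuation bound for all $p\neq\ell$ |
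| Layers $n$ | an arithmetic progression | all large $n$ |
| Conjugates $\phi^\varepsilon$ | needed | not needed |
| Split prime $\ell$ | $\ell>3$, $\ell\nmid h_F$ | arbitrary |

In some towers no auxiliary twist remains, and we get the full analogue of Washington's theorem.

**Corollary.** *Let $(F,\ell)$ be one of*
$$(\mathbb Q(\sqrt{-7}),2),\ (\mathbb Q(\sqrt{-2}),3),\ (\mathbb Q(\sqrt{-11}),3),\ (\mathbb Q(i),5),\ (\mathbb Q(\sqrt{-3}),7),\ (\mathbb Q,2),\ (\mathbb Q,3),$$
*and let $p\nmid\ell(\ell-1)$. Then $\mathcal L_f(\chi)$ is a unit at every prime above $p$ for all but finitely many $\chi$ of $\mathfrak l$-power conductor (of the chosen parity if $F=\mathbb Q$).*

Indeed, in the first five cases $C=\mathbb Z_\ell^\times/\mathcal O^\times$ is torsion-free. In the last two $\Delta=\{\pm1\}$, and only one $\psi$ gives the chosen parity.

Generation of the residual Hecke field is explicitly left unproved in [K2, §1.3]. We prove it in the following form.

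**Theorem B.** *Suppose $F_{\mathfrak l}=\mathbb Q_\ell$, $\ell$ is odd and $p\nmid\ell(\ell-1)h_F$. Put $k_0=\mathbb F_p(\mu_\ell,\mu_{\#\Delta})$. For all but finitely many $\phi$, the field*
$$k_0\big(\mathcal L_f(\phi\psi)\bmod\mathfrak P\ :\ \psi\in\widehat\Delta\big)$$
*contains the reductions of all values of $\phi$ and of $a_f(\mathfrak q)$ for all primes $\mathfrak q\ne\mathfrak l$.*

The method also covers inert and ramified primes.

**Theorem C.** *Let $\mathfrak l$ be any prime, of norm $\lambda$. There is $n_0=n_0(F,\mathfrak l,\mathfrak N)$ such that, for every $n\ge n_0$ and every $\mathfrak P\nmid\lambda(\lambda-1)h_F$, some $\chi$ of conductor $\mathfrak l^n$ has $\mathcal L_f(\chi)\not\equiv0\pmod{\mathfrak P}$.*

We do not remove the twist $\psi$ for general $\Delta$, and we do not make $n_0$ explicit.

### 1.4 Method

Kwon, following Kim–Sun, shows analytically that certain modular symbols span a subgroup of finite index in homology. The primes dividing that index are then lost. We work directly with torsion coefficients.

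The main step is Theorem 4. Suppose a modular symbol vanishes on one residue class of fractions with one sufficiently large denominator $\mathfrak l^n$. A three-term identity produces a second symbol that vanishes on *all* fractions with $\mathfrak l$-power denominator. A periodicity argument and Ihara's lemma then show that both symbols are degenerate.

The periodicity argument is modelled on the work of Serre [S1] and Vaserstein [V] on the congruence subgroup problem. The proof of Ihara's lemma follows the usual amalgam argument (see [R], [Kl]). The descent to a fixed field of roots of unity in §5 is Washington's device [W].

## 2. Symbols and Ihara's lemma

Let $\mathbb A$ be the ring of finite adeles of $F$. For a finite place $v$, put $G_v=\mathrm{SL}_2(F_v)\subset \mathrm{SL}_2(\mathbb A)$. Write
$$u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad \bar u(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad t(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix}.$$
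For $x\in F_{\mathfrak l}$, let $u_{\mathfrak l}(x)$ denote $u(x)$ viewed in $G_{\mathfrak l}$. Put $V_n=1+\mathfrak l^n\mathcal O_{\mathfrak l}$. Let $\Gamma(\mathfrak M)\subset\mathrm{SL}_2(\mathcal O)$ be the principal congruence subgroup of level $\mathfrak M$.

A *symbol* with values in an abelian group $A$ is a function $\Phi:\mathbb P^1(F)^2\to A$ that is invariant under some congruence subgroup and satisfies
$$\Phi(x,y)+\Phi(y,z)=\Phi(x,z).$$
The group $\mathrm{GL}_2(F)$ acts on symbols by $(\Phi|g)(x,y)=\Phi(gx,gy)$.

On any group fixing $\Phi$ we have the *period homomorphism* $\gamma\mapsto\Phi(x,\gamma x)$. It does not depend on $x$, so it kills every element that fixes a cusp. It defines an element, the *germ* of $\Phi$, of
$$\mathcal H=\varinjlim_{\mathfrak M}\operatorname{Hom}(\Gamma(\mathfrak M),A).$$
The group $\mathrm{GL}_2(F)$ acts on $\mathcal H$ by conjugation, compatibly with its action on symbols.

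By strong approximation, the actions of $\mathrm{SL}_2(F)$ on symbols and on $\mathcal H$ extend uniquely to actions of $\mathrm{SL}_2(\mathbb A)$ with open stabilizers. Explicitly, if $K$ is compact open and $\mathrm{SL}_2(F)\cap K$ fixes $X$, then $X|k\gamma=X|\gamma$ for $k\in K$ and $\gamma\in \mathrm{SL}_2(F)$.

Let $\mathcal K\subset\mathcal H$ be the subgroup of $\mathrm{SL}_2(F)$-invariants, and put $\overline{\mathcal H}=\mathcal H/\mathcal K$. We write $[\Phi]\in\overline{\mathcal H}$ for the class of the germ of $\Phi$.

We use two theorems of Serre. Let $\mathcal O[1/v]$ be the ring of elements of $F$ that are integral outside $v$.

* Every subgroup of finite index in $\mathrm{SL}_2(\mathcal O[1/v])$ is a congruence subgroup [S1].
* Let $K_0=\mathrm{SL}_2(\mathcal O_v)$ and $K_1$ be the stabilizers of two adjacent vertices of the tree of $G_v$, and put $I=K_0\cap K_1$. A dense subgroup $D\subset G_v$ is the amalgam of $D\cap K_0$ and $D\cap K_1$ over $D\cap I$ [S2, II.1.4].

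**Lemma 1.** *Let $A$ be a finite abelian $p$-group.*

(a) *We have $w\mathcal K=0$.*

(b) *Let $v\nmid p$. An element of $\overline{\mathcal H}$ whose stabilizer in $G_v$ is unbounded is zero.*

*Proof.* Fix $v\nmid p$. For $\mathfrak m$ prime to $v$, let $D_{\mathfrak m}$ be the principal congruence subgroup of level $\mathfrak m$ in $\mathrm{SL}_2(\mathcal O[1/v])$. It is dense in $G_v$. For a compact open subgroup $K\subset G_v$, put
$$\mathcal H_K=\varinjlim_{\mathfrak m}\operatorname{Hom}(D_{\mathfrak m}\cap K,A).$$
If $K'$ is open and normal in $K$, then $(D_{\mathfrak m}\cap K)/(D_{\mathfrak m}\cap K')=K/K'$. The limit of the inflation–restriction sequences over $\mathfrak m$ and $K'$ is an exact sequence
$$0\to H^1(K,A)\to\mathcal H_K\to\mathcal H^K\to H^2(K,A),$$
where the cohomology is continuous.

For $K=K_0$ or $K_1$, the outer groups are $H^i(\mathrm{SL}_2(\mathbb F_v),A)$ with $i=1,2$, because $v\nmid p$. The group $\mathrm{SL}_2(\mathbb F_v)$ is generated by unipotents, so its abelianization has order prime to $p$. Its Sylow $p$-subgroups are cyclic or generalized quaternion, so its Schur multiplier also has order prime to $p$. Hence both outer groups vanish.

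Thus each $x\in\mathcal H^{G_v}$ has unique lifts $x_0\in\mathcal H_{K_0}$ and $x_1\in\mathcal H_{K_1}$. Their difference in $\mathcal H_I$ lies in $H^1(I,A)=\operatorname{Hom}(\mathbb F_v^\times,A)$. If the difference is zero, the lifts glue to a homomorphism $D_{\mathfrak m}\to A$ for some $\mathfrak m$. Its kernel is a congruence subgroup, so $x=0$. We obtain an injective homomorphism
$$\mathcal H^{G_v}\hookrightarrow\operatorname{Hom}(\mathbb F_v^\times,A).$$

The finite group $\mathcal H^{G_v}$ is stable under $\mathrm{SL}_2(F)$, which has no proper subgroup of finite index. Therefore $\mathcal H^{G_v}=\mathcal K$, and $Nv-1$ kills $\mathcal K$ for every $v\nmid p$. If $p^k\,\|\,w$, then $\mu_{p^{k+1}}\not\subset F$, so some such $v$ has $Nv\not\equiv1\pmod{p^{k+1}}$. This proves (a).

For (b), recall that an open unbounded subgroup of $\mathrm{SL}_2(F_v)$ is the whole group. So if $x\in\mathcal H$ lifts the given element, then $g\mapsto x|g-x$ is a homomorphism $G_v\to\mathcal K$. It vanishes because $G_v$ is perfect. Hence $x\in\mathcal H^{G_v}=\mathcal K$. ∎

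## 3. Rigidity of symbols

In this section $\mathfrak l$ is any prime, and $R=\mathcal O[1/\mathfrak l]$. For a symbol $\Phi$, define a locally constant function on $F_{\mathfrak l}$ by
$$\Phi\langle x\rangle=(\Phi|u_{\mathfrak l}(x))(0,\infty).$$
Suppose $\Phi$ is invariant under $\Gamma(\mathfrak m\mathfrak l^e)$ with $\mathfrak l\nmid\mathfrak m$. Then for $x$ in the dense subgroup $\mathfrak mR$ of $F_{\mathfrak l}$,
$$\Phi|u_{\mathfrak l}(x)=\Phi|u(x),\qquad \Phi\langle x\rangle=\Phi(x,\infty). \tag{1}$$

The next lemma is essentially in [S1].

**Lemma 2.** *Let $\mathfrak a$ be a nonzero proper ideal of $\mathcal O$, and let $a\in\mathcal O$ be prime to $\mathfrak a$. As $a'$ runs over $a+\mathfrak a$, the greatest common divisor of the exponents of the groups $(\mathcal O/a')^\times$ divides $w$.*

*Proof.* Let $q$ be a prime number and $q^k\,\|\,w$. Let $\mathcal C$ be the narrow ray class group modulo $\mathfrak aq^{k+1}$. The norm defines a homomorphism $\nu:\mathcal C\to(\mathbb Z/q^{k+1})^\times$, which is nontrivial since $\mu_{q^{k+1}}\not\subset F$.

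Lift the ray class of $(a)$ modulo $\mathfrak a$ to $\mathcal C$. The lift is a product of one or two classes outside $\ker\nu$. Represent these classes by distinct prime ideals. Their product is $(a')$ for some $a'\in a+\mathfrak a$, and the exponent of $(\mathcal O/a')^\times$ is not divisible by $q^{k+1}$. ∎

**Proposition 3.** *Let $\Psi$ be a symbol with values in a finite abelian $p$-group, where $p\ne\ell$. If $\Psi\langle x\rangle=0$ for all $x\in F_{\mathfrak l}$, then $[\Psi]=0$.*

*Proof.* Let $\Psi$ be invariant under $\Gamma=\Gamma(\mathfrak M)$, where $\mathfrak M=\mathfrak m\mathfrak l^e$, $\mathfrak l\nmid\mathfrak m$ and $e\ge1$. Choose a generator $\pi$ of a positive power of $\mathfrak l$ with $\pi\equiv1\pmod{\mathfrak m}$. Fix $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$, and put
$$P_j=\Psi(0,\pi^{-j}b/d)\qquad(j\ge0).$$
We claim that $P_w=P_0$. We may assume $b\ne0$.

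Put $\gamma_j=\left(\begin{smallmatrix}a&\pi^{-j}b\\ \pi^jc&d\end{smallmatrix}\right)$. Choose $z\in\mathfrak mR$ with $z\equiv\pi^{-j}b/a\pmod{\mathfrak l^e\mathcal O_{\mathfrak l}}$. Since $a$ is a unit at $\mathfrak l$,
$$\gamma_ju(-z)=\begin{pmatrix}a&\pi^{-j}b-az\\ \pi^jc&d-\pi^jcz\end{pmatrix}\in\Gamma .$$
By (1), $\Psi(\gamma_j0,\gamma_j\infty)=\Psi(z,\infty)=0$. Therefore
$$P_j=\Psi(0,\gamma_j0)=\Psi(0,\gamma_j\infty)=\Psi\big(0,\ \bar u(\pi^jc/a)\infty\big).$$

The group $\bar u(\mathfrak M)\subset\Gamma$ fixes $0$, so the last expression depends only on $\pi^jc/a$ modulo $\mathfrak M$. Since $c\in\mathfrak M$, it depends only on $\pi^j$ modulo $a$. Hence the exponent of $(\mathcal O/a)^\times$ is a period of the sequence $(P_j)$.

Replacing $\gamma$ by $\gamma\bar u(y)$ with $y\in\mathfrak M$ leaves $(P_j)$ unchanged and replaces $a$ by $a+by$. By Lemma 2 with $\mathfrak a=b\mathfrak M$, the least period of $(P_j)$ divides $w$. This proves the claim.

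Put $\delta=\operatorname{diag}(\pi^{-w/2},\pi^{w/2})$. The claim says that $(\Psi|\delta)(0,\gamma0)=\Psi(0,\gamma0)$ for all $\gamma\in\Gamma$. So $\delta$ fixes the germ of $\Psi$. The component of $\delta$ away from $\mathfrak l$ fixes $\Psi$, because $\pi\equiv1\pmod{\mathfrak m}$. Hence its $\mathfrak l$-component fixes $[\Psi]$. This component generates an unbounded subgroup of $G_{\mathfrak l}$, and Lemma 1(b) applies. ∎

**Theorem 4.** *Given a nonzero ideal $\mathfrak M$ and $r\ge1$, there is $n_1$ with the following property. Let $\Phi$ be a $\Gamma(\mathfrak M)$-invariant symbol with values in a finite abelian $p$-group, for any prime $p\ne\ell$. Suppose that $\Phi\langle x\rangle=0$ on a single coset $x_0V_r\subset F_{\mathfrak l}^\times$ with $\operatorname{ord}_{\mathfrak l}x_0\le-n_1$. Then $[\Phi]=0$.*

*Proof.* We may assume $\mathfrak M=\mathfrak m\mathfrak l^e$ with $\mathfrak l\nmid\mathfrak m$ and $e\geq 1$. Let $\pi$ generate a positive power of $\mathfrak l$. Fix primes $v_1,v_2\nmid\mathfrak M$ of different residue characteristics. Put $\widehat R=\prod_{v\ne\mathfrak l}\mathcal O_v$.

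*Step 1: a special point in each coset.* The group $F_{\mathfrak l}^\times/\pi^{\mathbb Z}V_r$ is finite. By density it has a finite set $\mathcal T$ of representatives in $\mathfrak mv_1v_2R$. So every coset $x_0V_r$ contains an element
$$h=\tau\pi^j,\qquad \tau\in\mathcal T,\quad j\in\mathbb Z.$$
The component of $1/h$ away from $\mathfrak l$ lies in the compact set $\bigcup_{\tau}\tau^{-1}\widehat R^\times$. Choose a finite subset $\Sigma$ of this set that represents it modulo $\mathfrak m\widehat R$, and let $s(h)\in\Sigma$ represent $1/h$. Every $s\in\Sigma$ is non-integral at both $v_1$ and $v_2$. View $\bar u(s)$ in $\mathrm{SL}_2(\mathbb A)$ with trivial $\mathfrak l$-component, and put
$$\Phi_s=\Phi-\Phi|\bar u(s).$$

*Step 2: the three-term identity.* Let $z\in\mathfrak mR$. The matrix $u(z)\bar u(1/h)$ sends $(0,\infty)$ to $(z,z+h)$. By (1),
$$\Phi\langle z+h\rangle=\Phi(z,\infty)-\Phi(z,z+h)=\Phi\langle z\rangle-\big(\Phi|u_{\mathfrak l}(z)\bar u(1/h)\big)(0,\infty).$$
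If $-\operatorname{ord}_{\mathfrak l}h$ is large in terms of $z$ and $e$, then $u(z)\bar u(1/h)u(-z)\equiv1\pmod{\mathfrak l^e}$ in $G_{\mathfrak l}$. The $\mathfrak l$-component of $\bar u(1/h)$ then fixes $\Phi|u_{\mathfrak l}(z)$. Its component away from $\mathfrak l$ commutes with $u_{\mathfrak l}(z)$ and acts on $\Phi$ as $\bar u(s(h))$ does. Thus
$$\Phi\langle z+h\rangle=\Phi_{s(h)}\langle z\rangle. \tag{2}$$

*Step 3: finitely many $z$ suffice.* Let $H$ be the group of $\Gamma(\mathfrak M)$-coinvariants of $\operatorname{Div}^0\mathbb P^1(F)$. It is finitely generated, since $\Gamma(\mathfrak M)$ is finitely generated and has finitely many cusps. Every $\Gamma(\mathfrak M)$-invariant symbol is obtained from the tautological $H$-valued symbol $\Phi^{\rm univ}$ by applying a homomorphism.

For each $s\in\Sigma$, the subgroup of $H$ generated by all the values $\Phi_s^{\rm univ}\langle z\rangle$ is generated by finitely many of them. So there is a finite set $Z\subset\mathfrak mR$, independent of $\Phi$ and $p$, such that for every $s\in\Sigma$:
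$$\text{if }\Phi_s\langle z\rangle=0\text{ for all }z\in Z,\text{ then }\Phi_s\langle z\rangle=0\text{ for all }z\in F_{\mathfrak l}. \tag{3}$$
Choose $n_1$ so large that, whenever $\operatorname{ord}_{\mathfrak l}h\le-n_1$ and $z\in Z$, identity (2) holds and $z+h\in hV_r$.

*Step 4: conclusion.* Given $\Phi$ and $x_0$ as in the statement, choose $h\in x_0V_r$ as in Step 1, and put $s=s(h)$. By (2) and (3), the function $\Phi_s\langle\cdot\rangle$ vanishes identically. Proposition 3 gives $[\Phi_s]=0$, so $\bar u(s)$ fixes $[\Phi]$.

Choose $v\in\{v_1,v_2\}$ with $v\nmid p$. The stabilizer of $[\Phi]$ in $G_v$ contains $\mathrm{SL}_2(\mathcal O_v)$ and its conjugate by $\bar u(s)$. These are distinct maximal compact subgroups, because $s$ is not integral at $v$. So the stabilizer is unbounded, and $[\Phi]=0$ by Lemma 1(b). ∎

## 4. The symbol attached to f

Let $U\subset\mathrm{GL}_2(\widehat{\mathcal O})$ consist of the matrices whose bottom row is congruent to $(0,1)$ modulo $\mathfrak N$. Put $F^+=F^\times$ if $F$ is imaginary quadratic and $F^+=\mathbb Q_{>0}$ otherwise. Let $G^+\subset\mathrm{GL}_2(F)$ be the subgroup with determinant in $F^+$. We have
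$$C=\mathbb A^\times\Big/F^+\prod_{v\ne\mathfrak l}\mathcal O_v^\times .$$
Fix a uniformizer $\varpi$ at $\mathfrak l$, and put $\lambda=N\mathfrak l$. Fix ideles $y_1,\dots,y_{h_F}$ with trivial $\mathfrak l$-component that represent the class group. Every element of $C$ is represented by some $y_ia$ with $a\in\mathcal O_{\mathfrak l}^\times$.

An *adelic symbol* is a family of symbols $(\Phi_g)_{g\in\mathrm{GL}_2(\mathbb A)}$ with
$$\Phi_{\gamma gk}(\gamma x,\gamma y)=\Phi_g(x,y)\qquad(\gamma\in G^+,\ k\in U).$$
Giving one is the same as giving, for each $i$, a symbol $\Phi_{t(y_i)}$ invariant under $\Gamma_i=G^+\cap t(y_i)Ut(y_i)^{-1}$. The definitions imply
$$\Phi_g|\sigma=\Phi_{\sigma^{-1}g}\qquad(\sigma\in G^+\text{ or }\sigma\in\mathrm{SL}_2(\mathbb A)). \tag{4}$$
Put
$$\Theta_n(\Phi;y)=\Phi_{t(y)u_{\mathfrak l}(\varpi^{-n})}(0,\infty)=\Phi_{t(y)}\langle-y_{\mathfrak l}\varpi^{-n}\rangle. \tag{5}$$
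The identity $t(a)u(x)=u(ax)t(a)$ gives the second equality. It also shows that $\Theta_n(\Phi;\cdot)$ is a function on $C_n$.

We now recall the standard facts about $f$; see [H, §§3, 6–8], [K2, §§3.1, 6.4, 7.4], and [MTT, §I.8] for $F=\mathbb Q$. The Eichler–Shimura construction attaches to $f$ closed $1$-forms $\omega_g$ on the symmetric space, rapidly decreasing at the cusps. For $F=\mathbb Q$, the form $\omega_1$ is the $\pm$-part of $-2\pi i f(z)\,dz$. The integrals
$$\Phi^{\rm an}_g(x,y)=\Omega_f^{-1}\int_x^y\omega_g$$
form a complex adelic symbol with the following properties.

* Its periods on the groups $\Gamma_i$ lie in $\mathcal O_E$ and together generate the unit ideal.
* The centre $\mathbb A^\times$ acts on it by a character with values in $\mathcal O_E^\times$.
* Each Hecke operator $T_{\mathfrak q}$, a sum of right translations at $\mathfrak q$, acts on it by $a_f(\mathfrak q)$. In particular, with $\epsilon=1$ if $\mathfrak l\nmid\mathfrak N$ and $\epsilon=0$ otherwise,
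$$a_f(\mathfrak l)\,\Phi^{\rm an}_g=\sum_{b\bmod\mathfrak l}\Phi^{\rm an}_{g\,t(\varpi)u_{\mathfrak l}(b/\varpi)}+\epsilon\,\Phi^{\rm an}_{g\operatorname{diag}(1,\varpi)}. \tag{6}$$
* If $\chi$ has conductor $\mathfrak l^n$, with $n$ large in terms of $F$ and $\mathfrak l$, then
$$\mathcal L_f(\chi)=\sum_{y\in C_n}\chi(y)\,\Theta_n(\Phi^{\rm an};y). \tag{7}$$

The values of $\Phi^{\rm an}$ can have denominators at Eisenstein primes. The next lemma removes them.

**Lemma 5.** *There is an $\mathcal O_E$-valued adelic symbol $\Phi$ with the same period homomorphisms as $\Phi^{\rm an}$. For $n$ large in terms of $F,\mathfrak l,\mathfrak N$, formula (7) holds with $\Phi$ in place of $\Phi^{\rm an}$.*

*Proof.* Let $\varphi_i:\Gamma_i\to\mathcal O_E$ be the period homomorphism of $\Phi^{\rm an}_{t(y_i)}$. Choose representatives $x_j$ for the $\Gamma_i$-orbits of cusps, and put $\beta_i(\gamma x_j)=\varphi_i(\gamma)$. This is well defined because $\varphi_i$ kills cusp stabilizers. Take $\Phi_{t(y_i)}(x,y)=\beta_i(y)-\beta_i(x)$.

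Let $a\in\mathcal O_{\mathfrak l}^\times$ with $a\equiv1\pmod{\mathfrak N\mathcal O_{\mathfrak l}}$. The matrix
$$\kappa=\begin{pmatrix}a^{-1}&0\\ \varpi^n(1-a^{-1})&a\end{pmatrix}\in G_{\mathfrak l}$$
lies in $U$, and $u_{\mathfrak l}(\varpi^{-n})\kappa$ has the same first row as $u_{\mathfrak l}(a\varpi^{-n})$. Put $g=t(y)u_{\mathfrak l}(\varpi^{-n})$ and $g'=t(y)u_{\mathfrak l}(a\varpi^{-n})$. It follows that
$$g'U=u(b)gU=\bar u(c)gU$$
for some $b,c\in\mathbb A$. By density we may take $b,c\in F$. Then $\gamma=u(-b)\bar u(c)$ lies in $gUg^{-1}$, and every adelic symbol $\Psi$ satisfies
$$\Theta_n(\Psi;ya)=\Psi_{g'}(0,\infty)=\Psi_g(\gamma0,\infty)=\Theta_n(\Psi;y)-\Psi_g(0,\gamma0).$$

The periods of $\Phi-\Phi^{\rm an}$ vanish, so $\Theta_n(\Phi-\Phi^{\rm an};\cdot)$ is invariant under all such $a$. It is therefore orthogonal to every character of sufficiently large conductor. ∎

From now on $\Phi$ denotes this integral symbol. Let $\mathfrak p\nmid\ell$, let $W$ be the ring of integers of a finite unramified extension of $E_{\mathfrak p}$, and put
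$$A=W/w\mathfrak pW.$$
Reduce $\Phi$ to $A$ and put $J(g)=[\Phi_g]\in\overline{\mathcal H}$. The function $J$ depends only on period homomorphisms. So it has the same central character and Hecke eigenvalues as $\Phi^{\rm an}$, and it satisfies (6). Put
$$\Phi^\flat_g=\lambda\Phi_g-\sum_{b\bmod\mathfrak l}\Phi_{gu_{\mathfrak l}(b/\varpi)},\qquad J^\flat(g)=[\Phi_g^\flat].$$

**Lemma 6.** *The function $J^\flat$ is not identically zero.*

*Proof.* We first show that $J\ne0$. Suppose $J=0$. By Lemma 1(a), each $w\varphi_i$ vanishes modulo $w\mathfrak p$ on a congruence subgroup. So each $\varphi_i$ vanishes modulo $\mathfrak p$ on a congruence subgroup.

The group $U\cap\mathrm{SL}_2(\mathbb A)$ is topologically generated by $u(\widehat{\mathcal O})$ and $\bar u(\mathfrak N\widehat{\mathcal O})$. At $v\nmid\mathfrak N$ this is standard. At $v\mid\mathfrak N$ it follows from the decomposition
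$$\begin{pmatrix}a&b\\c&d\end{pmatrix}=\bar u(c/a)\operatorname{diag}(a,a^{-1})\,u(b/a),$$
applied both to a general element and to $u(1)\bar u(a-1)$, whose upper left entry is $a$.

Hence, modulo any congruence subgroup, $\Gamma_i$ is generated by its upper and lower unipotent elements and the matrices $t(\eta)$ with $\eta\in\mathcal O^\times\cap F^+$. All of these fix a cusp. So every $\varphi_i$ vanishes modulo $\mathfrak p$, contradicting the choice of $\Omega_f$.

Now suppose $J^\flat=0$. Since $\lambda$ is invertible in $A$, the function $J$ is right invariant under $u_{\mathfrak l}(\mathfrak l^{-1})$. Then (6) becomes
$$\lambda J(g\,t(\varpi))=a_f(\mathfrak l)J(g)-\epsilon J(g\operatorname{diag}(1,\varpi)).$$
If $J$ is right invariant under $u_{\mathfrak l}(\mathfrak l^{-k})$, then so is the right side, as a function of $g$. Since $u(x)t(\varpi)=t(\varpi)u(x/\varpi)$, it follows that $J$ is right invariant under $u_{\mathfrak l}(\mathfrak l^{-k-1})$.

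By induction $J$ is right invariant under $u_{\mathfrak l}(F_{\mathfrak l})$. By (4), every $J(g)$ has unbounded stabilizer in $G_{\mathfrak l}$. Lemma 1(b) gives $J=0$, a contradiction. ∎

## 5. Proofs of the theorems

Formula (4) and the second equality in (5) remain valid for linear combinations of right translates of an adelic symbol. We use the notation $\Theta_n$ for these combinations too.

### Proof of Theorem C

Take $W=\mathcal O_{E,\mathfrak p}$. For large $n$, the hypothesis on $\mathfrak P$ implies $p\nmid w\#C_n$, and $V_{n-1}/V_n$ embeds in $C_n$. Summing over the characters of conductor exactly $\mathfrak l^n$ gives
$$\frac{\lambda}{\#C_n}\sum_\chi\chi(y)^{-1}\mathcal L_f(\chi)=\lambda\Theta_n(\Phi;y)-\sum_{b\bmod\mathfrak l}\Theta_n\big(\Phi;y(1+b\varpi^{n-1})\big)=\Theta_n(\Phi^\flat;y).$$

Suppose all these $L$-values vanish modulo $\mathfrak P$. By (5), $\Phi^\flat_{t(y_i)}\langle x\rangle=0$ in $A$ whenever $\operatorname{ord}_{\mathfrak l}x=-n$. The symbols $\Phi^\flat_{t(y_i)}$ have a common level depending only on $F,\mathfrak l,\mathfrak N$. For large $n$, Theorem 4 therefore gives $J^\flat(t(y_i))=0$ for all $i$.

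The function $J^\flat$ is right invariant under $t(\widehat{\mathcal O}^\times)$, and
$$\mathrm{GL}_2(\mathbb A)=\bigcup_iG^+\,\mathrm{SL}_2(\mathbb A)\,t(y_i)\,t(\widehat{\mathcal O}^\times).$$
So $J^\flat=0$ by (4). This contradicts Lemma 6. ∎

### Preparation for Theorems A and B

Now let $F_{\mathfrak l}=\mathbb Q_\ell$ and $\varpi=\ell$. Let $r\ge r(\mathfrak P)$, and let $W$ be the ring of integers of $E_{\mathfrak p}(\mu_{\ell^r})$, with residue field $k$. By the definition of $r(\mathfrak P)$,
$$[k(\mu_{\ell^m}):k]=\ell^{m-r}\qquad(m\ge r). \tag{8}$$
For a primitive $\ell^r$-th root of unity $\zeta$ and an adelic symbol $\Psi$ with values in $W$ or $A$, put
$$\Psi^\zeta_g=\sum_{b\bmod\ell^r}\zeta^b\,\Psi_{gu_{\mathfrak l}(b\ell^{-r})}.$$
Write $J^\zeta(g)=[\Phi^\zeta_g]$. Below, "large $n$" means large in terms of $F,\mathfrak l,\mathfrak N,r$ only.

**Lemma 7.**

(a) *The function $J^\zeta$ is not identically zero.*

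(b) *Let $n$ be large, let $\Psi$ be an $A$-valued adelic symbol, and let $y\in C$. If $\Theta_n(\Psi^\zeta;\cdot)$ vanishes on $yV_r$, then $[\Psi^\zeta_g]=0$ for every $g$ whose determinant has image $y$ in $C$.*

*Proof.* (a) For $a\in\mathbb Z_\ell^\times$ we have $J^\zeta(g\,t(a))=J^{\zeta^{1/a}}(g)$. So $J^\zeta=0$ would imply $J^\xi=0$ for every primitive $\ell^r$-th root of unity $\xi$. But $\sum_\xi J^\xi=\ell^{r-1}J^\flat$, which is nonzero by Lemma 6.

(b) Represent $y$ by an idele $y_ia$ with $a\in\mathbb Z_\ell^\times$. The symbol $\Psi^\zeta_{t(y_ia)}$ depends on $a$ only modulo $\ell^r$. It has a level depending only on $F,\mathfrak l,\mathfrak N,r$. By (5), its function $\langle\cdot\rangle$ vanishes on $-a\ell^{-n}V_r$. Theorem 4 gives $[\Psi^\zeta_{t(y_ia)}]=0$.

Every $g$ as in the statement lies in $G^+\,\mathrm{SL}_2(\mathbb A)\,t(y_ia)\,t(\widehat R^\times)$, and $\Psi^\zeta$ is right invariant under $t(\widehat R^\times)$. Now use (4). ∎

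Let $\phi$ have conductor $\mathfrak l^n$, with $n$ large. Multiplying $\phi$ by an element of $\widehat\Delta$, we may assume that it is trivial on $\Delta$. We may also assume that $n\ge2r$ and that $V_{n-r}$ embeds in $(C')^\ell$.

The closed subgroups of $C'$ form a chain, so the kernel of $\phi$ on $C'$ is $V_n$. Thus $\phi$ identifies $C'/V_n$ with some $\mu_{\ell^m}$, and $V_{n-r}/V_n$ with $\mu_{\ell^r}$. Put $\zeta=\phi(1+\ell^{n-r})$, so that $\phi(1+b\ell^{n-r})=\zeta^b$. Define
$$\theta(y)=\sum_{b\bmod\ell^r}\zeta^b\,\Theta_n\big(\Phi;y(1+b\ell^{n-r})\big)=\Theta_n(\Phi^\zeta;y)\in W.$$
By Lemma 5 and orthogonality, for every $\delta\in\Delta$,
$$\frac1{\#\Delta}\sum_{\psi\in\widehat\Delta}\psi(\delta)^{-1}\mathcal L_f(\phi\psi)=\sum_{c}\phi(c)\,\theta(\delta c), \tag{9}$$
where $c$ runs over any set of representatives of $C'/V_{n-r}$. By (8), the reductions of these $\phi(c)$ form a basis of $k(\phi)$ over $k$.

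### Proof of Theorem A

Suppose that $\operatorname{ord}_{\mathfrak P}\mathcal L_f(\phi\psi)>\operatorname{ord}_{\mathfrak P}(w\#\Delta)$ for all $\psi$. Then the right side of (9) has valuation greater than $\operatorname{ord}_{\mathfrak P}w$. By the basis property, this valuation equals $\min_c\operatorname{ord}_{\mathfrak P}\theta(\delta c)$.

Hence $\theta$ vanishes identically in $A=W/w\mathfrak pW$. Lemma 7(b) gives $J^\zeta=0$, contradicting Lemma 7(a). ∎

### Proof of Theorem B

Enlarge $E$ so that it contains $\mu_{\#\Delta}$, keeping the same $\Omega_f$. Take $r\ge\max(2,r(\mathfrak P))$. Then $A=k\supset k_0$. We work modulo $\mathfrak P$ throughout. Let $k_1\subset k(\phi)$ be the field in the statement.

*The values of $\phi$.* Suppose $k_1\subset k(\phi^\ell)$. The basis elements $\phi(c)$ with $c\in(C')^\ell$ span $k(\phi^\ell)$. So (9) shows that $\theta$ vanishes outside $\Delta\times(C')^\ell$. This subgroup contains the image of $V_r$, since $V_2=V_1^\ell$.

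By Lemma 7(b), $J^\zeta(g)=0$ whenever $\det g$ maps outside $\Delta\times(C')^\ell$. The centre acts on $J^\zeta$ by a character, and it multiplies determinants by arbitrary squares. Since $\ell$ is odd, every element of $C'$ is a square. Thus $J^\zeta=0$ everywhere, contradicting Lemma 7(a).

The fields between $k$ and $k(\phi)$ form a chain, so $k_1k=k(\phi)$. Taking degrees over $k_0$ gives
$$\operatorname{lcm}\big([k_1:k_0],[k:k_0]\big)=\operatorname{lcm}\big([k_0(\phi):k_0],[k:k_0]\big).$$
The degree $[k_0(\phi):k_0]$ is a power of $\ell$. It does not divide $[k:k_0]$, because $k(\phi)\ne k$. So it divides $[k_1:k_0]$, and $k_0(\phi)\subset k_1$.

*The Hecke eigenvalues.* Let $\sigma\in\operatorname{Gal}(\overline{\mathbb F}_p/k_1)$. It preserves $k$, and it fixes the values of $\phi$ and the left side of (9). By the basis property it fixes every $\theta(y)$.

Apply Lemma 7(b) to the $k$-valued adelic symbol $\sigma\Phi-\Phi$. Since $\sigma\zeta=\zeta$, we obtain $\sigma J^\zeta=J^\zeta$. For $\mathfrak q\ne\mathfrak l$, the operator $T_{\mathfrak q}$ commutes with $\sigma$ and with right translations at $\mathfrak l$. Therefore
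$$a_f(\mathfrak q)J^\zeta=T_{\mathfrak q}J^\zeta=\sigma(T_{\mathfrak q}J^\zeta)=\sigma(a_f(\mathfrak q))\,J^\zeta .$$
As $J^\zeta$ is a nonzero function with values in a $k$-vector space, $\sigma$ fixes $a_f(\mathfrak q)$. Hence $a_f(\mathfrak q)\in k_1$. ∎
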